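\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts, cite}
\usepackage[colorlinks]{hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[A short proof of a Tutte-type characterization]
{A short proof of the Tutte-type characterization for colored factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ assign a positive integer to each vertex of a connected general graph $G$. Lu and Wang proved that
\[
o(G-S)\le f(S)\qquad\text{for every $S\subseteq V(G)$}
\]
exactly when $G$ has a colored $J_f^*$-factor under every $2$-end-coloring. Their proof rests on Lov\'asz's structure theory of degree prescribed subgraphs. We give a short self-contained proof that uses only ordinary matchings. The same argument gives their theorem on graphs of odd order, and a deficiency formula.
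\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The subject of this paper is the Tutte-type condition
\begin{equation}\label{cond:f}
o(G-S)\le f(S)\qquad\text{for every $S\subseteq V(G)$}.
\end{equation}
Here $o(\cdot)$ counts components of odd order, $f\colon V(G)\to\Z^+$ is a function, and $f(S)=\sum_{v\in S}f(v)$. For background on factors and matchings, see \cite{AK11,LP86}.

For $f\equiv1$, Tutte \cite{Tut47} showed that \eqref{cond:f} is equivalent to the existence of a perfect matching. Amahashi \cite{Ama85} treated the other odd constants, and Cui and Kano \cite{CK88} treated all odd-valued functions. A \emph{$J_f$-factor} is a spanning subgraph in which the degree of each vertex $v$ is either $f(v)$ or an odd number below $f(v)$.

\begin{thm}[Cui and Kano]\label{thm:CK}
If $f$ takes only odd values, then \eqref{cond:f} is equivalent to the existence of a $J_f$-factor.
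\end{thm}

Cui and Kano asked what \eqref{cond:f} means for factors when $f$ is an even constant. After work of Lu and Wang \cite{LW13} and of Lu \cite{Lu13}, one implication was established for arbitrary $f$ by Egawa, Kano and Yan \cite{EKY16}.

\begin{thm}[Egawa, Kano and Yan]\label{thm:EKY}
Every connected simple graph satisfying \eqref{cond:f} has a $J_f$-factor.
\end{thm}

Lu and Wang \cite{LW17} recovered an equivalence by coloring the ends of the edges; this is Theorem~\ref{thm:even} below. They also obtained Theorem~\ref{thm:odd}, on graphs of odd order, in answer to a problem of Akiyama and Kano \cite[Problem 6.14 (2)]{AK11}. We follow the statements and definitions of the first arXiv version of \cite{LW17}. The proof given there invokes five results from Lov\'asz's theory of degree prescribed subgraphs \cite{Lov72}, among them his deficiency formula, and then analyzes by cases the degrees that occur in optimal subgraphs. The later characterizations in \cite{LW18} are deduced from \cite{LW17}. Parts of the general theory have received shorter treatments \cite{LY11,Seb26}, but we know of no earlier proof of Theorem~\ref{thm:even} that avoids it.

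We shall prove both theorems without that theory. Our one tool is a textbook inequality on maximum matchings, whose short proof is included, so that no result is taken on trust. We replace each vertex $v$ by a clique of $f(v)$ copies, as Kano, Katona and Szab\'o \cite{KKS09} did for parity factors. Two further steps deal with even values of $f$ and with the colors. First, each even clique receives a spare vertex, which can use green ends only. Second, we delete a maximal set of spares that are not needed. In the remaining graph, the vertices missed by maximum matchings form a union of whole cliques, and the set $S$ can be read off from them. These two steps are the new part of the proof. The coloring used for the converse is that of Lu and Wang.

\section{Preliminary}\label{sec:preliminary}

All graphs are finite, and a \emph{general graph} may have loops and parallel edges. For a vertex set $X$ of a graph $K$, we write $N_K(X)$ for the set of vertices outside $X$ that have a neighbor in $X$.

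\subsection{Colored degrees}

A \emph{$2$-end-coloring} of a general graph $G$ makes each end of each edge red or green, the two ends of a loop being alike. For a spanning subgraph $F$, the \emph{colored degree} $\Phi_F(v)$ is the number of red ends of $F$ at $v$ minus the number of green ones. Put
\[
J_f^*(v)=\{f(v)\}\cup\{n\in\Z\colon \text{$n$ is odd and $n<f(v)$}\}.
\]
We say that $F$ \emph{satisfies} $v$ if $\Phi_F(v)\in J_f^*(v)$. A \emph{colored $J_f^*$-factor} is a spanning subgraph that satisfies every vertex. Let
\[
\delta(F)=\sum_{v\in V(G)}\operatorname{dist}\bigl(\Phi_F(v),\,J_f^*(v)\bigr)
\qquad\text{and}\qquad
\delta=\min_F\delta(F).
\]
Thus a colored $J_f^*$-factor exists precisely when $\delta=0$. We call $F$ \emph{optimal} if $\delta(F)=\delta$.

For odd orders we need one more notion. A connected graph is \emph{$J_f^*$-critical} if, for every vertex $v$, some optimal subgraph does not satisfy $v$, and some optimal subgraph has colored degree less than $f(v)$ at $v$. As $J_f^*(v)$ has no least element, this is the definition $D_{J_f^*}=V(G)$ of \cite{LW17} written out.

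\subsection{Maximum matchings}

For a simple graph $K$, let $\df(K)$ be the number of vertices missed by a maximum matching, and let $D(K)$ be the set of vertices missed by at least one maximum matching. The next lemma is a part of the Gallai--Edmonds theorem, and its proof is the classical one; see \cite[Chapter 3]{LP86}.

\begin{lem}[Gallai, Edmonds]\label{lem:GE}
If $D=D(K)$, then $\df(K)\le o(K[D])-|N_K(D)|$.
\end{lem}

\begin{proof}
Suppose that a vertex $x$ is covered by a maximum matching $M$ and missed by a matching $M'$. The component of $M\sd M'$ at $x$ is then a path $P$ starting at $x$. If $P$ has even length, then $M\sd P$ is a maximum matching that misses $x$ and covers only one vertex missed by $M$. If $P$ has odd length, then $M$ covers every vertex of $P$, and $M'\sd P$ is a larger matching than $M'$.

We use induction on $|N_K(D)|$. If $N_K(D)=\emptyset$, the components of $K[D]$ are components of $K$, and it is enough to show that no maximum matching misses two vertices of one component. Otherwise, choose such a matching $M$ and such vertices $u,w$ at the least possible distance. They are not adjacent, so a shortest path between them has an inner vertex $x$, which $M$ covers by our choice. Since $x\in D$, some maximum matching $M'$ misses $x$. Then $P$ has even length, and $M\sd P$ misses $x$ and one of $u,w$, contrary to our choice.

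Now let $a\in N_K(D)$, and let $M$ be a maximum matching that misses a neighbor $y\in D$ of $a$. Every maximum matching of $K$ covers $a$, so $\df(K-a)=\df(K)+1$ and $D\subseteq D(K-a)$. Suppose that a maximum matching $M'$ of $K-a$ misses a vertex $x\notin D$ of $K-a$. Then $P$ has odd length, because $x\notin D$. As $M'$ is maximum in $K-a$, the path $P$ contains $a$, necessarily as its other end. But then $(M\sd P)+ay$ is a maximum matching of $K$ that misses $x$, a contradiction. Hence $D(K-a)=D$, and the inequality for $K-a$ gives the inequality for $K$.
\end{proof}

\subsection{Replacing vertices by cliques}

Let $G$ be a $2$-end-colored general graph. For every two distinct adjacent vertices $u$ and $v$, fix one edge joining them and call it $uv$.

For each vertex $v$, let the \emph{block} $Q_v$ consist of $f(v)$ \emph{copies} of $v$ and, if $f(v)$ is even, one \emph{spare} $s_v$. Every block thus has odd size. Define a simple graph $\widehat G$ on the union of the blocks as follows. Each block is a clique. For each edge $uv$, join all of $Q_u$ to all of $Q_v$, except that $s_u$ is left out if $uv$ is red at $u$, and $s_v$ is left out if $uv$ is red at $v$.

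A matching $M$ of $\widehat G$ determines a spanning subgraph $F_M$ of $G$: it contains $uv$ when $M$ has an odd number of edges between $Q_u$ and $Q_v$. We abbreviate $\Phi_{F_M}$ to $\Phi_M$.

\begin{lem}\label{lem:block}
Let $M$ be a matching of $\widehat G$ with exactly $m$ edges leaving $Q_v$.
\begin{itemize}
\item[(i)] We have $\Phi_M(v)\le m$. Equality holds if and only if these edges go to distinct blocks $Q_u$, and all the corresponding edges $uv$ are red at $v$.
\item[(ii)] We have $\Phi_M(v)\le f(v)$. If $M$ covers $Q_v$, then $F_M$ satisfies $v$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from $\Phi_M(v)\le\deg_{F_M}(v)\le m$. If $\Phi_M(v)>f(v)$, then $\Phi_M(v)=m=f(v)+1$. So $s_v$ is matched into another block $Q_u$, and $uv$ is green at $v$, against (i). If $M$ covers $Q_v$, then $\Phi_M(v)\equiv m\equiv|Q_v|\equiv1\pmod 2$.
\end{proof}

\section{Main result}\label{sec:main}

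We begin with the main theorem of \cite{LW17}. The connectivity assumed there will not be needed.

\begin{thm}[Lu and Wang]\label{thm:even}
For a general graph $G$ and a function $f\colon V(G)\to\Z^+$, Condition~\eqref{cond:f} is necessary and sufficient for $G$ to have a colored $J_f^*$-factor under every $2$-end-coloring.
\end{thm}

\begin{proof}
{\bf Necessity}.
Given $S\subseteq V(G)$, color the ends at vertices of $S$ red and all other ends green. Let $F$ be any spanning subgraph, and let $k$ be the number of odd components of $G-S$ that send no edge of $F$ to $S$. Each of them has a vertex of even degree in $F$. Its colored degree is even and nonpositive, so it is not satisfied. The other odd components show that $\sum_{v\in S}\Phi_F(v)\ge o(G-S)-k$. Therefore
\begin{equation}\label{lower}
\delta(F)\;\ge\;k+\sum_{v\in S}\bigl(\Phi_F(v)-f(v)\bigr)\;\ge\;o(G-S)-f(S).
\end{equation}
Taking $F$ to be a colored $J_f^*$-factor gives \eqref{cond:f}.

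\medskip
\noindent{\bf Sufficiency}.
Fix a $2$-end-coloring. Call a set $U$ of spares \emph{safe} if
\[
\Phi_M(v)=f(v)\qquad\text{for every $s_v\in U$ and every maximum matching $M$ of $\widehat G-U$}.
\]
The empty set is safe. Choose a maximal safe set $U$, and put $K=\widehat G-U$ and $D=D(K)$. The copies of a vertex $v$ are permuted by automorphisms of $K$, so either all or none of them lie in $D$. Let $W$ be the set of vertices of $G$ whose copies lie in $D$. We claim that
\begin{equation}\label{blocks}
D=\bigcup_{v\in W}Q_v.
\end{equation}
Only the spares are in question, so consider a vertex $v$ with $f(v)$ even.

Suppose that $v\in W$, and let $M$ be a maximum matching of $K$ that misses a copy $x$ of $v$. Then $s_v\notin U$, since otherwise Lemma~\ref{lem:block}(i) would give $\Phi_M(v)<f(v)$. If $M$ has an edge $s_vy$, we may replace it by $xy$. Hence $s_v\in D$.

Suppose next that $s_v\in D$ but $v\notin W$. Let $M$ be any maximum matching of $K-s_v$. As $s_v\in D$, it is also maximum in $K$, and so it covers all copies of $v$. Let $xy\in M$, where $x$ is a copy of $v$. Since $x\notin D$, no exchange of edges can uncover $x$. This has two consequences.
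\begin{itemize}
\item The vertex $y$ is not adjacent to $s_v$, or we could replace $xy$ by $s_vy$. So $y$ lies in another block $Q_u$, and $uv$ is red at $v$.
\item No other copy $x'$ of $v$ is matched to a vertex $y'\in Q_u$, or we could replace $xy$ and $x'y'$ by $yy'$ and $s_vx'$.
\end{itemize}
By Lemma~\ref{lem:block}(i), we get $\Phi_M(v)=f(v)$. As $M$ is maximum in $K$, we also have $\Phi_M(w)=f(w)$ for all $s_w\in U$. Thus $U\cup\{s_v\}$ is safe, contrary to the choice of $U$. This proves \eqref{blocks}.

Put $S=N_G(W)$. The blocks are cliques of odd size, and two of them are joined exactly when the corresponding vertices of $G$ are adjacent. So \eqref{blocks} gives $o(K[D])=o(G[W])\le o(G-S)$. Moreover, $N_K(D)$ contains all $f(S)$ copies of the vertices of $S$. Lemma~\ref{lem:GE} now yields $\df(K)\le o(G-S)-f(S)$.

Finally, let $M$ be any maximum matching of $K$, and let $v$ be a vertex that $F_M$ does not satisfy. Since $U$ is safe, the whole block $Q_v$ lies in $K$. By Lemma~\ref{lem:block}(ii), the matching $M$ misses a vertex of $Q_v$, and $v$ contributes exactly $1$ to $\delta(F_M)$. Hence
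\begin{equation}\label{upper}
\delta\;\le\;\delta(F_M)\;\le\;\df(K)\;\le\;o(G-S)-f(S).
\end{equation}
Under \eqref{cond:f}, it follows that $F_M$ is a colored $J_f^*$-factor.
\end{proof}

When all ends are red, the sufficiency part is a proof of Theorem~\ref{thm:EKY}. The necessity part uses only colorings in which all ends at a vertex are alike. We have therefore also proved the form of the theorem stated with vertex colorings in \cite[Theorem 2.1]{LW18}.

Condition~\eqref{cond:f} played no role in deriving \eqref{lower}, \eqref{blocks} and \eqref{upper}. We may thus apply them to graphs of odd order, for which \eqref{cond:f} always fails at $S=\emptyset$.

\begin{thm}[Lu and Wang]\label{thm:odd}
For a connected general graph $G$ of odd order and a function $f\colon V(G)\to\Z^+$, the condition
\begin{equation}\label{cond:odd}
o(G-S)\le f(S)\qquad\text{for every nonempty $S\subseteq V(G)$}
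\end{equation}
is necessary and sufficient for $G$, under each $2$-end-coloring, to have a colored $J_f^*$-factor or to be $J_f^*$-critical.
\end{thm}

\begin{proof}
{\bf Necessity}.
Suppose that \eqref{cond:odd} fails, and let $d$ be the maximum of $o(G-S)-f(S)$ over all $S\subseteq V(G)$. The empty set gives the value $1$, so $d\ge1$ and $d$ is attained by a nonempty set $S$. Take the coloring that is red exactly at $S$. By \eqref{lower} we have $\delta\ge d$, and by \eqref{upper} we have $\delta\le d$. In particular, there is no colored $J_f^*$-factor. If $\Phi_F(v)<f(v)$ for some $v\in S$, then the first inequality in \eqref{lower} is strict, and $F$ is not optimal. So $G$ is not $J_f^*$-critical either.

\medskip
\noindent{\bf Sufficiency}.
Assume \eqref{cond:odd}, fix a coloring with $\delta\ge1$, and take $K$, $W$ and $S=N_G(W)$ as in the proof of Theorem~\ref{thm:even}. Then \eqref{upper} forces $S=\emptyset$, and all its terms equal $1$. Since $\df(K)=1$, the set $W$ is nonempty by \eqref{blocks}. Connectivity gives $W=V(G)$.

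Given $v\in V(G)$, we can therefore choose a maximum matching $M$ of $K$ whose only missed vertex is a copy of $v$. The subgraph $F_M$ is optimal and leaves one vertex unsatisfied. We saw that the block of this vertex lies in $K$ and is not covered by $M$, so the vertex is $v$. Lemma~\ref{lem:block}(ii) then gives $\Phi_M(v)<f(v)$. Hence $G$ is $J_f^*$-critical.
\end{proof}

The two inequalities also combine into a formula of Berge type.

\begin{cor}
For a general graph $G$ and a function $f\colon V(G)\to\Z^+$, the largest value of $\delta$ over all $2$-end-colorings of $G$ equals
\[
\max_{S\subseteq V(G)}\bigl(o(G-S)-f(S)\bigr).
\]
\end{cor}

\begin{proof}
By \eqref{upper}, no coloring exceeds this maximum. By \eqref{lower}, some coloring attains it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK11}
J. Akiyama and M. Kano, Factors and Factorizations of Graphs: Proof Techniques in Factor Theory, Springer, Berlin, 2011.

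\bibitem{Ama85}
A. Amahashi, On factors with all degrees odd, Graphs Combin. 1 (1985), 111--114.

\bibitem{CK88}
Y. Cui and M. Kano, Some results on odd factors of graphs, J. Graph Theory 12 (1988), 327--333.

\bibitem{EKY16}
Y. Egawa, M. Kano, and Z. Yan, $(1,f)$-factors of graphs with odd property, Graphs Combin. 32 (2016), 103--110.

\bibitem{KKS09}
M. Kano, G.Y. Katona, and J. Szab\'o, Elementary graphs with respect to $f$-parity factors, Graphs Combin. 25 (2009), 717--726.

\bibitem{Lov72}
L. Lov\'asz, The factorization of graphs. II, Acta Math. Acad. Sci. Hungar. 23 (1972), 223--246.

\bibitem{LP86}
L. Lov\'asz and M.D. Plummer, Matching Theory, North-Holland, Amsterdam, 1986.

\bibitem{Lu13}
H. Lu, An extension of Cui--Kano's characterization problem on graph factors, arXiv:1301.4657.

\bibitem{LW13}
H. Lu and D.G.L. Wang, On Cui--Kano's characterization problem on graph factors, J. Graph Theory 74 (2013), 335--343.

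\bibitem{LW17}
H. Lu and D.G.L. Wang, A Tutte-type characterization for graph factors, SIAM J. Discrete Math. 31 (2017), 1149--1159; arXiv:1512.05182.

\bibitem{LW18}
H. Lu and D.G.L. Wang, The Tutte's condition in terms of graph factors, arXiv:1806.09357.

\bibitem{LY11}
H. Lu and Q. Yu, An alternative proof of the $H$-factor theorem, arXiv:1104.5113.

\bibitem{Seb26}
A. Seb\H{o}, Matchings: source, goal and faithful companion, arXiv:2602.03966.

\bibitem{Tut47}
W.T. Tutte, The factorization of linear graphs, J. London Math. Soc. 22 (1947), 107--111.

\end{thebibliography}

\end{document}
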